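\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\setm}{\setminus}
\newcommand{\bdy}{\partial}
\newcommand{\uP}{\overline{P}}
\newcommand{\DN}{\Delta_p^N}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\capp}{cap}

\begin{document}

\title{Thin tusks and the failure of the Wiener criterion\\
for the normalized $p$-parabolic equation}
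\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
Bj\"orn, Bj\"orn and Parviainen proved that an exterior tusk gives boundary
regularity and H\"older continuity for the normalized $p$-parabolic equation.
We determine how thin the tusk can be. For $p\ge2$, a compact set can serve as
its cross-section if and only if it has positive $p$-capacity. For $p<2$, every
compact set of dimension larger than $n(n-p)/(n+p-2)$ can serve, and this bound
is sharp. In particular, the Banerjee--Garofalo criterion for cylinders is false
for every $p<2$. For general domains we characterize regularity by a series of
Wiener--Landis type whose scales depend on the domain. Finally we show that,
when $p\ne2$ and $n\ge2$, no Wiener criterion based on prescribed shells exists,
whatever capacity is used.

\bigskip\noindent
\emph{Key words and phrases}: boundary regularity, capacity, Hausdorff
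dimension, H\"older continuity, normalized $p$-parabolic equation, tusk
condition, Wiener criterion.

\medskip\noindent
Mathematics Subject Classification (2020): Primary: 35K61,
Secondary: 31C45, 35B27, 35D40, 35K92.}

\section{Introduction}

Let $\Theta\subset\R^{n+1}$ be bounded and open, and let $1<p<\infty$. The Perron
method assigns to each bounded $f:\bdy\Theta\to\R$ a solution $\uP f$ in $\Theta$
of the \emph{normalized $p$-parabolic equation}
\begin{equation}\label{eq-main}
 u_t=\DN u:=|\nabla u|^{2-p}\Delta_pu,
 \qquad\text{where }\Delta_pu=\Div(|\nabla u|^{p-2}\nabla u).
\end{equation}
A boundary point $\xi_0$ is \emph{regular} if $\uP f(\xi)\to f(\xi_0)$, as
$\xi\to\xi_0$, for every continuous $f$. We always place it at $\xi_0=(0,0)$. We
call $\xi_0$ \emph{H\"older regular} if it is regular and, whenever $f$ is bounded
and H\"older continuous at $\xi_0$, there are $C,\beta>0$ such that
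\[
 |\uP f(x,t)-f(\xi_0)|\le C(|x|+|t|^{1/2})^\beta\quad\text{in }\Theta .
\]
For $n=1$, \eqref{eq-main} is a heat equation, so we assume throughout that $n\ge2$.

Equation \eqref{eq-main} describes tug-of-war games with noise, see
Manfredi--Parviainen--Rossi~\cite{MPR}. Its Perron theory is due to
Banerjee--Garofalo~\cite{BG}. Bj\"orn--Bj\"orn--Parviainen~\cite[Theorem~1.1]{BBP}
proved that $\xi_0$ is H\"older regular if $\Theta$ is disjoint from a \emph{tusk}
\[
 V_K=\{((-t)^{1/2}y,t): y\in K \text{ and } -T\le t\le0\},\qquad T>0,
\]
whose cross-section $K$ is a ball. Their theorem extends linear results of
Effros--Kazdan~\cite{EK}, see also Lieberman~\cite{Lieb}. Further conditions,
based on explicit barriers, were given by Ubostad~\cite{Ubo} and
Kurkinen~\cite{Kur}. The Krylov--Safonov theory allows one to replace the tusk by
a set of positive parabolic density in the past, but gives no direct information
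about sets of measure zero.

Our main result says which compact sets can take the place of the ball. Let $C_p$
be the Sobolev $p$-capacity, $\capp_p$ the variational $p$-capacity and $\dim$ the
Hausdorff dimension. As in Lewis~\cite{Lewis}, $K$ is \emph{uniformly $p$-fat} if
$\capp_p(K\cap \overline B(x,r),B(x,2r))\ge cr^{n-p}$ for all $x\in K$ and
$0<r\le r_0$, with some $c,r_0>0$. For $1<p<2$ we put
\[
 s_p=\frac{n(n-p)}{n+p-2},\qquad\text{so that } n-p<s_p<n .
\]

\begin{thm}\label{thm-tusk}
\textup{(The thin tusk condition)}
Let $K\subset\R^n$ be compact and nonempty, and assume that one of the following
conditions holds\/\textup{:}
\begin{enumerate}
\item $p\ge2$ and $C_p(K)>0$\textup{;}
\item $p<2$ and $\dim K>s_p$\textup{;}
\item $p<2$ and $K$ is uniformly $p$-fat.
\end{enumerate}
If $\xi_0\in\bdy\Theta$ and $V_K\cap\Theta=\varnothing$, then $\xi_0$ is H\"older regular.

Conditions \textup{(a)} and \textup{(b)} are sharp. The point $\xi_0$ is irregular for
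$(B(0,1)\times(-1,1))\setm V_K$ whenever $C_p(K)=0$ and, if $p<2$, also for some
$K$ with $\dim K=s_p$.
\end{thm}

Thus a $k$-dimensional disc can be used precisely when $k>n-p$, and for $p>n$ the
central curve of the tusk is enough. For $p\ge2$ the theorem is a complete
characterization. For $p<2$ it gives the exact dimensional threshold, but we do
not describe all admissible sets below it.

The appearance of $s_p$ in place of $n-p$ has a consequence for cylinders. By
\cite[Theorem~1.1]{BG}, when $p\ge2$, a lateral boundary point $(x_0,t_0)$ of
$G\times(t_1,t_2)$ is regular exactly when $x_0$ is regular for $p$-harmonic
functions in $G$. For $u_t=\Delta_pu$ this is so for all $p$, by
Kilpel\"ainen--Lindqvist~\cite{KL} and
Bj\"orn--Bj\"orn--Gianazza--Parviainen~\cite{BBGP}. For \eqref{eq-main}, the case
$p<2$ was left open in \cite{BG} and \cite[Section~4]{BBP}.

\begin{cor}\label{cor-cyl}
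For every $1<p<2$ there are a bounded open $G\subset\R^n$ and $x_0\in\bdy G$ such
that $x_0$ is regular for $p$-harmonic functions in $G$, while $(x_0,t_0)$ is
irregular for \eqref{eq-main} in $G\times(t_1,t_2)$ whenever $t_1<t_0<t_2$.
\end{cor}

For arbitrary $\Theta$ one would like to have a Wiener criterion. For the heat
equation such criteria are due to Landis~\cite{Landis} and
Evans--Gariepy~\cite{EG}, and Avelin--Parviainen~\cite{AP} have recently found one
for $u_t=\Delta_pu$. H\"older estimates for linear equations under a capacity
density condition can be found in Mourgoglou--Puliatti~\cite{MP} and
Hidalgo-Palencia--Hutcheson--Kasel~\cite{HHK}, while Lee--Lee~\cite{LL} treat
Wiener tests for fully nonlinear elliptic equations.

Let $B_r=B(0,r)$, $Z_r=B_r\times(-r^2,r^2)$ and $E=\R^{n+1}\setm\Theta$. For
$0<\rho<r\le1$ we measure the part of $E$ between the scales $\rho$ and $r$ by
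\[
 \gamma(r,\rho)=\uP_{Z_2\setm F}\mathbf 1_F(\xi_0),
 \qquad\text{where } F=E\cap\overline Z_r\setm Z_\rho .
\]
A sequence $\{r_k\}_{k=1}^\infty$ in $(0,1]$ is \emph{admissible} if
$r_{k+1}\le r_k/(k+1)$ for all $k$.

\begin{thm}\label{thm-Landis}
\textup{(A Wiener--Landis test)}
The point $\xi_0\in\bdy\Theta$ is regular if and only if
\[
 \sum_{k=1}^\infty\gamma(r_k,r_{k+1})=\infty
\]
for some admissible sequence. If $p=2$, then ``some'' can be replaced by ``every''.
Moreover, $\xi_0$ is H\"older regular if $\liminf_{r\to0}\gamma(r,\theta r)>0$ for
some $0<\theta<1$.
\end{thm}

In a true Wiener criterion the scales are fixed in advance. We show that this is
impossible for $p\ne2$, even if both the shells and the capacity are changed. By a
\emph{sequence of shells} we mean compact sets $A_k\subset\R^{n+1}$ such that
$\sup_{\xi\in A_k}|\xi|\to0$ and, for each $k$, $\xi_0$ is not an accumulation point of
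\[
 \{(x,t)\in A_k: t=0\text{ or }|x|^2\le -t\}.
\]
The latter condition is automatic if $\xi_0\notin A_k$. The definition covers
parabolic annuli of any thickness, the cylinders in \cite[Theorem~1.1]{AP}, and
the regions between level sets of the heat kernel used in \cite{EG} and \cite{Landis}.

\begin{thm}\label{thm-noWiener}
\textup{(Failure of the Wiener criterion)}
Let $p\ne2$ and let $\{A_k\}_{k=1}^\infty$ be a sequence of shells. Then there are
bounded open sets $\Theta$, $\Theta'$ and $\Theta''$ such that $\xi_0$ is a regular
boundary point of $\Theta$ and an irregular one of $\Theta'$ and $\Theta''$, while
for each $k$,
\[
 A_k\setm\Theta=A_k\setm\Theta'\quad\text{or}\quad A_k\setm\Theta=A_k\setm\Theta''.
\]
Hence there are no set functions $\Phi_k\ge0$ for which the regularity of $\xi_0$
is equivalent to $\sum_k\Phi_k(A_k\setm\Theta)=\infty$ for all $\Theta$.
\end{thm}

Theorem~\ref{thm-Landis} is proved in Section~\ref{sect-Perron}. The use of
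potentials and of rapidly decreasing scales comes from \cite{Landis}.
Theorem~\ref{thm-tusk} is reduced in Section~\ref{sect-tusk} to a bound for
functions with $\DN v\le1$, which is obtained in Section~\ref{sect-ell}. For
$p<2$ it rests on a second order estimate for $p$-superharmonic functions, related
to the work of Avelin--Kuusi--Mingione~\cite{AKM}. The example showing that $s_p$
is sharp uses a lattice of modified fundamental solutions, as do
Armstrong--Silvestre--Smart~\cite{ASS} for Pucci operators.
Theorem~\ref{thm-noWiener} is proved in Section~\ref{sect-Wiener}. Its starting
point is that \eqref{eq-main} does not preserve the mean of periodic data. The
idea of amplifying such a defect over many scales is due to Wolff~\cite{Wolff}, and
was used by Llorente--Manfredi--Wu~\cite{LMW} to show that $p$-harmonic measure is
not subadditive.

\section{Preliminaries}

For a unit vector $\nu$, let $L_\nu=\Delta+(p-2)\partial_\nu^2$. A lower
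semicontinuous function $u$ with values in $(-\infty,\infty]$, finite on a dense
set, is a (viscosity) \emph{supersolution} of \eqref{eq-main} if the following
holds: at each point where some $\varphi\in C^2$ touches $u$ from below, we have
$\varphi_t\ge L_\nu\varphi$ for some unit vector $\nu$ with
$|\nabla\varphi|\nu=\nabla\varphi$. This is \cite[Definition~2.1]{BBP}. We call $u$
a \emph{subsolution} if $-u$ is a supersolution, and a \emph{solution} if it is
both. Other differential inequalities involving $\DN$ are understood in the same way.

Supersolutions are preserved under minima, parabolic scaling and $u\mapsto au+b$
with $a>0$. If $\zeta\in C^2(\R^n)$, then $\zeta(x)+C\|D^2\zeta\|_\infty t$ is a
supersolution, where $C=C(n,p)$. We will use the following facts, in which
$U\subset\R^{n+1}$ is open.

\medskip
\emph{Comparison} \cite[Theorem~2.10 and Proposition~2.4]{BBP}. Let $U$ be bounded,
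and let $u$ be a bounded supersolution and $v$ a bounded continuous subsolution in
$U$. If $\limsup v\le\liminf u$ at all points of $\bdy U$ with $t<T$, then $v\le u$
in $U\cap\{t\le T\}$. Conversely, supersolutions are characterized by comparison
with solutions in space-time boxes \cite[Theorem~2.6]{BBP}.

\medskip
\emph{Pasting} \cite[Lemma~2.12]{BBP}. Let $u$ and $v$ be supersolutions in $U$ and
in an open $U'\subset U$, respectively. The function equal to $\min\{u,v\}$ in $U'$
and to $u$ in $U\setm U'$ is a supersolution if it is lower semicontinuous.

\medskip
\emph{Pasting in time}. Let $T<T'$, and let $u$ and $v$ be locally bounded
supersolutions in $U\cap\{t<T'\}$ and $U\cap\{t>T\}$, respectively. The function
equal to $u$ for $t\le T$ and to $v$ for $t>T$ is a supersolution if it is lower
semicontinuous. To see this, compare it with a solution in a box, first for
$t\le T$ and then for $t>T$. In particular, a bounded supersolution $u\le1$ can be
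redefined as $1$ for $t>T$.

\medskip
The operators $L_\nu$ are uniformly elliptic. Hence the Krylov--Safonov theory, see
Wang~\cite{Wang}, provides $\alpha,c_0,C>0$, depending only on $n$ and $p$, such that
\begin{align}
 \osc_{Z_\rho}u&\le C(\rho/r)^\alpha\osc_{Z_r}u
   &&\text{if $u$ is a solution in $Z_r$ and $\rho\le r$,}\label{eq-Holder}\\
 \inf_{Z_r}u&\ge c_0\inf_{B_r\times\{-2r^2\}}u
   &&\text{if $u\ge0$ is a supersolution in $Z_{2r}$.}\label{eq-spread}
\end{align}

We turn to functions of $x$ alone. The inequality $\DN v\le0$ holds exactly when $v$
is $p$-superharmonic, by Juutinen--Lindqvist--Manfredi~\cite{JLM}. Our reference for
such functions is Heinonen--Kilpel\"ainen--Martio~\cite{HKM}. If $\Phi$ is smooth and
$\Phi'>0$, then
\begin{equation}\label{eq-chain}
 \DN\Phi(v)=\Phi'(v)\DN v+(p-1)\Phi''(v)|\nabla v|^2 .
\end{equation}
Applied to test functions, this rule also transforms viscosity inequalities.

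Cubes $Q\subset\R^n$ are open and axis-parallel, and $\lambda Q$ is the concentric
dilate. Let $Q$ have side $r$, and let $z=v-\ell$, where $\ell$ is affine and
$\DN v\le a$ for a constant $a\ge0$. Then $z$ satisfies a Pucci inequality which does
not depend on $\ell$. If $z\ge0$ in $5Q$, the weak Harnack inequality therefore gives
\begin{equation}\label{eq-WH}
 \Bigl|\Bigl\{x\in4Q: z(x)>L\Bigl(\inf_Qz+ar^2\Bigr)\Bigr\}\Bigr|\le CL^{-\eps_0}|Q|
 \quad\text{for }L>0,
\end{equation}
with $C,\eps_0>0$ depending only on $n$ and $p$. If $a=0$ and $\lambda>1$, then the
local maximum principle gives, for $z$ of any sign in $\lambda Q$,
\begin{equation}\label{eq-LM}
 \sup_{\overline Q}z_-\le \frac{C_\lambda}{|Q|}\int_{\lambda Q}z_-\,dx .
\end{equation}
If $v$ is $p$-harmonic and $z\ge0$, then $z$ satisfies the Harnack inequality. See
Caffarelli--Cabr\'e~\cite[Theorems~4.3 and~4.8]{CC}. The semicontinuous case follows
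from the continuous one by infimal convolution.

\section{Perron solutions and the Wiener--Landis test}\label{sect-Perron}

The \emph{upper Perron solution} $\uP f=\uP_\Theta f$ is the infimum of the
\emph{upper class} of $f$, which consists of all supersolutions in $\Theta$ with
$\liminf u\ge f$ at every point of $\bdy\Theta$. It is a solution, it satisfies
$\uP f\ge-\uP(-f)$, and regularity is a local property, see \cite{BG} and
\cite[Section~3]{BBP}.

\begin{deff}
A \emph{majorant} of a set $F$ in an open set $U$ is a supersolution $u$ in $U$ such
that $0\le u\le1$ and $u=1$ on $F\cap U$. For $0<\rho\le r\le1$, let
\[
 \omega(r,\rho)=\sup\{1-u(\xi):\xi\in Z_\rho\text{ and $u$ is a majorant of $E$ in $Z_r$}\}.
\]
\end{deff}

The function $\omega$ is nonincreasing in $r$ and nondecreasing in $\rho$. If $u$ is a
majorant of $E$ in $Z_R$ and $\omega(R,r)>0$, then $1-(1-u)/\omega(R,r)$ is a majorant
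of $E$ in $Z_r$. Hence
\begin{equation}\label{eq-submult}
 \omega(R,\rho)\le\omega(R,r)\,\omega(r,\rho)\quad\text{for }\rho\le r\le R.
\end{equation}
For compact $F\subset\overline Z_1$ we write $h_F=\uP_{Z_2\setm F}\mathbf 1_F$. By
pasting, $h_F$ is the infimum in $Z_2\setm F$ of all majorants of $F$ in $Z_2$.

\begin{lem}\label{lem-loc}
There is $C_1=C_1(n,p)$ with the following property. Let $F\subset\overline Z_r$ be
compact, $2r\le R\le1$ and $\eps=C_1(r/R)^2$. Then $h_F\le\eps$ on
$\bdy Z_R\cap\{t\le2r^2\}$, and $h_F\le u+\eps$ in $Z_r\setm F$ for every majorant $u$
of $F$ in $Z_R$.
\end{lem}

\begin{proof}
Take $0\le\zeta\in C_0^\infty(B_R)$ with $\zeta=1$ on $B_{R/2}$ and
$|D^2\zeta|\le CR^{-2}$. Let $\psi=0$ for $t\le-2r^2$ and
$\psi=\zeta(x)+C'(t+2r^2)/R^2$ for $t>-2r^2$, with $C'$ so large that $\psi$ is a
supersolution. If $C_1=5C'$, then $\psi\le\eps$ near $\bdy Z_R\cap\{t<3r^2\}$. For
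$t\le2r^2$, set $w=\min\{1,\psi,u+\eps\}$ in $Z_R$ and $w=\min\{1,\psi\}$ outside
$Z_R$. For $t>2r^2$, set $w=1$. Then $w$ is a majorant of $F$ in $Z_2$, so
$h_F\le w$.
\end{proof}

\begin{lem}\label{lem-reg}
There is $L=L(n,p)$ such that, for bounded $f$ and $\rho\le r\le1/L$,
\begin{equation}\label{eq-modulus}
 \sup_{\Theta\cap Z_\rho}|\uP f-f(\xi_0)|
 \le\sup_{\bdy\Theta\cap\overline Z_{Lr}}|f-f(\xi_0)|+4\|f\|_\infty\,\omega(r,\rho).
\end{equation}
Moreover, $\xi_0$ is regular if and only if $\lim_{\rho\to0}\omega(r,\rho)=0$ for all
$0<r\le1$.
\end{lem}

\begin{proof}
Choose $L\ge2$ with $C_1/L^2\le\frac14$ and let $F=E\cap\overline Z_r$. Put
$w=\min\{1,2(1-h_F)\}$ in $\Theta\cap Z_{Lr}\cap\{t\le r^2\}$ and $w=1$ in the rest of
$\Theta$. Since $h_F$ is a solution in $Z_2\setm F$, Lemma~\ref{lem-loc} and pasting
show that $w\ge0$ is a supersolution in $\Theta$. If $\delta$ denotes the supremum on
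the right-hand side of \eqref{eq-modulus}, then $f(\xi_0)+\delta+2\|f\|_\infty w$ is in
the upper class of $f$. Also $h_F\ge1-\omega(r,\rho)$ in $\Theta\cap Z_\rho$. This gives
the upper bound for $\uP f$, and the lower bound follows from $\uP f\ge-\uP(-f)$.

By \eqref{eq-modulus}, the stated condition implies regularity. Conversely, if $\xi_0$
is regular, then it is regular for $\Theta\cap Z_r$. Take a continuous $f\le1$ with
$f(\xi_0)=1$ and $f=0$ on $\bdy Z_r$. Every majorant of $E$ in $Z_r$ lies above
$\uP_{\Theta\cap Z_r}f$ in $\Theta\cap Z_r$, and this function tends to $1$ at $\xi_0$.
\end{proof}

\begin{cor}\label{cor-Holder}
If $\limsup_{r\to0}\omega(r,\theta r)<1$ for some $0<\theta<1$, then $\xi_0$ is H\"older
regular.
\end{cor}

\begin{proof}
By \eqref{eq-submult}, $\omega(r,\rho)\le C(\rho/r)^\beta$ for some $\beta>0$. Apply
\eqref{eq-modulus} with $r=\rho^{1/2}$.
\end{proof}

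\begin{lem}\label{lem-gamma}
We have
\begin{align}
 \omega(R,\rho')&\le1-\gamma(r,\rho)+C(r/R)^2+C(\rho'/\rho)^\alpha
   &&\text{if }\rho'\le\rho<r\le \tfrac12R,\label{eq-om-ga}\\
 \gamma(r,\rho)&\ge c_0(1-\omega(r,2\rho))&&\text{if }2\rho\le r.\label{eq-ga-om}
\end{align}
\end{lem}

\begin{proof}
Let $F=E\cap\overline Z_r\setm Z_\rho$. Since $h_F$ is a solution in $Z_\rho$,
\eqref{eq-Holder} gives $h_F\ge\gamma(r,\rho)-C(\rho'/\rho)^\alpha$ in $Z_{\rho'}$.
Together with Lemma~\ref{lem-loc}, this proves \eqref{eq-om-ga}.

Next, let $u$ be a majorant of $F$ in $Z_2$. Redefining it as $1$ for $t>-2\rho^2$
produces a majorant of $E$ in $Z_r$. Thus $u\ge1-\omega(r,2\rho)$ on
$B_\rho\times\{-2\rho^2\}$, and \eqref{eq-ga-om} follows from \eqref{eq-spread}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Landis}]
Write $\gamma_k=\gamma(r_k,r_{k+1})$ and assume that $\sum_k\gamma_k=\infty$. Fix an
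integer $m\ge1+2/\alpha$. By \eqref{eq-om-ga},
\[
 \omega(r_{k-1},r_{k+m})\le1-\gamma_k+Ck^{-2}\le\exp(-\gamma_k+Ck^{-2}),\qquad k\ge2 .
\]
The series diverges along some residue class modulo $m+1$. Multiplying along a tail of
this class and using \eqref{eq-submult}, we get $\lim_{\rho\to0}\omega(r,\rho)=0$ for
every $r$. So $\xi_0$ is regular.

Conversely, let $\xi_0$ be regular. By Lemma~\ref{lem-reg} and \eqref{eq-ga-om},
$\liminf_{\rho\to0}\gamma(r,\rho)\ge c_0$ for all $r$. We can therefore choose an
admissible sequence with $\gamma_k\ge\frac12c_0$ for all $k$. If $p=2$, then sums of
supersolutions are supersolutions. For every admissible sequence and every $N$ we then
have $\sum_{k\ge N}\gamma_k\ge\sup_{M>N}\gamma(r_N,r_M)\ge c_0$, so the series diverges.

For the last statement, use \eqref{eq-om-ga} with $\rho=\theta r$ and with small fixed
ratios $r/R$ and $\rho'/\rho$, and apply Corollary~\ref{cor-Holder}.
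\end{proof}

\section{An elliptic estimate}\label{sect-ell}

The purpose of this section is to prove the following result.

\begin{thm}\label{thm-ell}
Let $K$ satisfy \textup{(a)}, \textup{(b)} or \textup{(c)} in Theorem~\ref{thm-tusk}, and
let $Q_0\supset K$ be a cube. Then there is $M<\infty$ such that $\min_Kv\le M$ whenever
\begin{equation}\label{eq-v}
 v\ge0\ \text{ and }\ \DN v\le1\ \text{ in }6Q_0,\qquad\inf_{Q_0}v\le1 .
\end{equation}
\end{thm}

By scaling and homogeneity, we may assume in this section that
$Q_0=(-\frac12,\frac12)^n$.

\begin{proof}[Proof of Theorem~\ref{thm-ell} in case \textup{(a)}]
Suppose that $v_j$ satisfy \eqref{eq-v} and that $z_j:=\log(1+v_j)\ge j$ on $K$,
$j=1,2,\ldots$\,. By \eqref{eq-chain}, $\DN z_j\le1-|\nabla z_j|^2$. As $p\ge2$, this gives
\[
 \Delta_pz_j\le|\nabla z_j|^{p-2}(1-|\nabla z_j|^2)\le1 .
\]
Thus $w_j=\min\{z_j/j,1\}$ is a bounded viscosity supersolution of $\Delta_pw=1$. By
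Julin--Juutinen~\cite{JJ}, it is a weak supersolution, so the Caccioppoli inequality
bounds $w_j$ in $W^{1,p}(2Q_0)$. By \eqref{eq-WH}, $w_j\to0$ in measure in $2Q_0$. Take
$\zeta\in C_0^\infty(2Q_0)$ with $\zeta=2$ on $Q_0$. Then $\zeta w_j\to0$ weakly in
$W^{1,p}(\R^n)$, and $\zeta w_j>1$ near $K$ by lower semicontinuity. Mazur's lemma now
shows that $C_p(K)=0$, a contradiction.
\end{proof}

\emph{In the rest of this section, $1<p<2$.} Let $\mathcal P_0$ be the set of constants
and $\mathcal P_1$ the set of affine functions. For $i=0,1$ define the one-sided excess
\[
 e_i(v,Q)=\inf\Bigl\{\inf_Q(v-\ell):\ell\in\mathcal P_i
   \text{ and }\ell\le v\text{ on }\overline{5Q}\Bigr\}.
\]
We will find a chain of cubes, shrinking to a point of $K$, along which the excess is
summable. This is enough, by the next lemma.

\begin{lem}\label{lem-chain}
Let $v$ satisfy \eqref{eq-v}. Let $Q_1\supset Q_2\supset\cdots$ be cubes in $Q_0$ whose
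closures meet $K$ and whose sides satisfy $\theta r_k\le r_{k+1}\le\frac12r_k$, where
$\theta>0$. Assume that $\ell_k\in\mathcal P_1$, $\ell_k\le v$ in $5Q_k$ and
$\inf_{Q_k}(v-\ell_k)+r_k^2\le a_k$. Then
\[
 \min_Kv\le\sup_{Q_1}\ell_1+C_\theta\sum_{k=1}^\infty a_k .
\]
\end{lem}

\begin{proof}
By \eqref{eq-WH}, the inequalities $0\le v-\ell_k\le C_\theta a_k$ and
$0\le v-\ell_{k+1}\le Ca_{k+1}$ hold simultaneously on at least half of $Q_{k+1}$. Since
$\ell_{k+1}-\ell_k$ is affine, we get $|\ell_{k+1}-\ell_k|\le C_\theta(a_k+a_{k+1})$ in
all of $Q_{k+1}$. Summing shows that $\inf_{Q_k}v$ obeys the asserted bound for every
$k$. By lower semicontinuity, so does the value of $v$ at the point
$\bigcap_k\overline Q_k\subset K$.
\end{proof}

Recall that $z_j$ \emph{$\Gamma$-converges} to $z$ if, for each $x$, we have
$\liminf z_j(x_j)\ge z(x)$ for all sequences $x_j\to x$, and $z_j(x_j)\to z(x)$ for at
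least one of them.

\begin{lem}\label{lem-cpt}
Let $b_j\in\R^n$, and assume that $z_j\ge0$ and $\DN(z_j+b_j\cdot x)\le1/j$ in $5Q_0$,
with $\inf_{Q_0}z_j\le1$. Then, along a subsequence, $z_j$ $\Gamma$-converges in $4Q_0$
to a function $z$, and one of the following holds\/\textup{:}
\begin{enumerate}
\item[\textup{(i)}] $b_j\to b$ and $z+b\cdot x$ is $p$-superharmonic in $4Q_0$\textup{;}
\item[\textup{(ii)}] $|b_j|\to\infty$ and $z$ is $L_\nu$-superharmonic in $4Q_0$ for some
unit vector $\nu$.
\end{enumerate}
Moreover, $\limsup_j e_1(z_j,Q)\le e_1(z,Q)$ whenever $\overline{5Q}\subset4Q_0$.
\end{lem}

\begin{proof}
A $\Gamma$-convergent subsequence always exists, see Dal Maso~\cite[Theorem~8.5]{DM}. The
limit is lower semicontinuous, and it is finite on a dense set by \eqref{eq-WH}. We may
assume that $b_j\to b$, or that $|b_j|\to\infty$ and $b_j/|b_j|\to\nu$. If $z-\varphi$
has a strict local minimum at $x$, then $z_j-\varphi$ has local minima at points
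$x_j\to x$. There $L_{\nu_j}\varphi(x_j)\le1/j$, where $\nu_j$ is the direction of
$\nabla\varphi(x_j)+b_j$ if this vector is nonzero. Passing to the limit gives (i) or (ii).

Finally, if $\ell\le z$ on the compact set $\overline{5Q}$, then $\ell-o(1)\le z_j$
there, while $\limsup_j\inf_Q(z_j-\ell)\le\inf_Q(z-\ell)$ because $Q$ is open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ell} in case \textup{(c)}]
Let $\mathcal Q$ be the family of cubes $Q\subset Q_0$ with centre in $K$ and side
$r\le r_0$. For an integer $J$, put $a(Q)=e_0(v,Q)+Jr^2$. We claim that $J$ can be
chosen, independently of $v$, so that each $Q\in\mathcal Q$ contains some
$Q'\in\mathcal Q$ with side in $[r/J,r/4]$ and $a(Q')\le\frac12a(Q)$.

If not, then for each $J$ there is a counterexample $v_J$, $Q_J$, where $Q_J$ has centre
$x_J$ and side $r_J$. The functions
\[
 z_J(y)=\frac1{a(Q_J)}\Bigl(v_J(x_J+r_Jy)-\min_{\overline{5Q_J}}v_J\Bigr)
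\]
satisfy the assumptions of Lemma~\ref{lem-cpt} with $b_J=0$. Along a subsequence they
$\Gamma$-converge to a $p$-superharmonic $z$, and the sets
$K_J=\overline B_{1/4}\cap r_J^{-1}(K-x_J)$ converge in the Hausdorff metric to some
$K_\infty$. By fatness and the outer regularity of the capacity,
$\capp_p(K_\infty,B_{1/2})>0$. Hence $z(y)<\infty$ for some $y\in K_\infty$, by
\cite[Theorem~10.1]{HKM}. Choose $\theta\le\frac14$ so that $z>z(y)-\frac14$ on the closed
cube with centre $y$ and side $6\theta$, and let $K_J\ni y_J\to y$. For large $J$, the
excess $e_0$ of $z_J$ on the cube with centre $y_J$ and side $\theta$ is at most
$\frac14$. The corresponding $Q'\subset Q_J$ has
$a(Q')\le(\frac14+\theta^2)a(Q_J)$, a contradiction.

Now fix $Q_1\in\mathcal Q$ and iterate the claim. By \eqref{eq-WH}, both $\inf_{Q_1}v$
and $a(Q_1)$ are bounded independently of $v$. Lemma~\ref{lem-chain}, with
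$\ell_k=\min_{\overline{5Q_k}}v$, concludes the proof.
\end{proof}

For case (b) we need the exponents
\[
 \sigma=\frac{n(p-1)}{n+p-2}\in(0,1)\quad\text{and}\quad q=\frac{n(p-1)}{n-1},
\]
which satisfy
\begin{equation}\label{eq-exp}
 s_p=n-2\sigma\quad\text{and}\quad(2-p)\sigma=(1-\sigma)q .
\end{equation}
Given a function $u$ and a cube $Q$ of side $r$, we write
\[
 g(Q)=e_0(u,Q)/r\quad\text{and}\quad h(Q)=e_1(u,Q)/r^2 .
\]
These play the roles of $|\nabla u|$ and $|D^2u|$ at scale $r$. For $\theta=2^{-j}$, let
$\av{\,\cdot\,}_{Q,\theta}$ be the average over the $\theta^{-n}$ dyadic subcubes of $Q$
with side $\theta r$, and let $\av{\,\cdot\,}_\theta=\av{\,\cdot\,}_{Q_0,\theta}$.

\begin{lem}\label{lem-step}
Let $Q$ have side $r$, let $u$ be bounded and $p$-superharmonic near $\overline{5Q}$, and
put $\mu=-\Delta_pu$ and $m(Q)=\mu(5Q)/r^n$. If $\theta=2^{-j}\le\frac14$, then
\begin{align*}
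 \av{g^q}_{Q,\theta}&\le C_0\,g(Q)^q+C_\theta\,(rm(Q))^{n/(n-1)},\\
 \av{h^\sigma}_{Q,\theta}&\le C_0\,h(Q)^\sigma+C_\theta\,(m(Q)g(Q)^{2-p})^\sigma,
\end{align*}
where $C_0$ depends only on $n$ and $p$, and $C_\theta$ also on $\theta$.
\end{lem}

\begin{proof}
We may assume that $r=1$. Write $e_i=e_i(u,Q)$, so that $e_1\le e_0$. Let $i=0$ for the
first inequality and $i=1$ for the second, and let $Q'$ range over the subcubes of side
$\theta$. By \eqref{eq-WH},
\begin{equation}\label{eq-crude}
 e_i(u,Q')\le C_\theta e_i .
\end{equation}
Let $\kappa=\kappa(n,p,\theta)>0$ be small. If $e_i=0$, or if
$\mu(5Q)e_0^{2-p}>\kappa e_i$, then \eqref{eq-crude} already gives the result. After
multiplying $u$ by a constant, we may thus assume that
\[
 e_i=1\le e_0\quad\text{and}\quad\mu(5Q)e_0^{2-p}\le\kappa .
\]

Let $H$ be $p$-harmonic in $5Q$ with $u-H\in W_0^{1,p}(5Q)$. If $\ell\le u$ is affine,
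then $\ell\le H\le u$, and the Harnack inequality gives
$0\le H-\ell\le C\inf_Q(u-\ell)$ in $4Q$. We deduce that
\begin{equation}\label{eq-H}
 \sup_{3Q}|\nabla H|\le Ce_0\quad\text{and}\quad\|D^2H\|_{L^2(3Q)}\le Ce_1 .
\end{equation}
The first bound is the interior gradient estimate. For the second, recall that
$H\in W^{2,2}_{\rm loc}$, see Manfredi--Weitsman~\cite{MW}, so that
$|\Delta H|\le(2-p)|D^2H|$ a.e. Apply the identity
$\|D^2\varphi\|_2=\|\Delta\varphi\|_2$ to $\varphi=\zeta^2(H-\ell)$, with a cut-off
function $\zeta$. Since $2-p<1$, absorbing the second order term and interpolating the
first order one yields $\|D^2H\|_{L^2(3Q)}\le C\|H-\ell\|_{L^2(4Q)}$.

By \eqref{eq-WH}, there is $L=L(n,p)$ such that $u-H\le\frac12L$ on at least half of $3Q$.
We test the equations for $u$ and $H$ with $w=\min\{u-H,L\}$ and obtain
\[
 \int_{5Q}(|\nabla H|+|\nabla w|)^{p-2}|\nabla w|^2\,dx\le CL\mu(5Q).
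\]
Multiplying by $e_0^{2-p}$, and using \eqref{eq-H} and $e_0\ge1$, we get
\[
 \int_{3Q}(1+|\nabla w|)^{p-2}|\nabla w|^2\,dx\le C\kappa .
\]
Let $c$ be the mean of $w$ over $3Q$, and let $o(1)$ denote quantities which tend to $0$
as $\kappa\to0$, for fixed $\theta$ and uniformly in $u$. The Poincar\'e inequality shows
that $\|w-c\|_{L^1(3Q)}=o(1)$, and thus $c\le\frac12L+o(1)$.

Note that $7Q'\subset3Q$. Choose $\ell'\in\mathcal P_i$ minimizing
$\beta(Q'):=\sup_{6Q'}|H-\ell'|$, and let $z=u-\ell'-c+\beta(Q')$. Then $z\ge w-c$ in
$6Q'$, so $z\ge-o(1)$ on $\overline{5Q'}$ by \eqref{eq-LM}. At some point of $Q'$ we have
$w\le c+o(1)<L$. There $u-H=w$, and hence $z\le2\beta(Q')+o(1)$. For small enough $\kappa$
we conclude that
\[
 e_i(u,Q')\le2\beta(Q')+\theta^2 .
\]
If $i=0$, then $\beta(Q')\le C\theta$ by \eqref{eq-H}, so $g(Q')\le C$. If $i=1$, then
\eqref{eq-LM}, applied to $\pm(H-\ell)$, and the second order Poincar\'e inequality give
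$\beta(Q')\le C\theta^{2-n}\int_{7Q'}|D^2H|\,dx$. Hence $\av{h}_{Q,\theta}\le C$ by
\eqref{eq-H}, and Jensen's inequality finishes the proof.
\end{proof}

\begin{prop}\label{prop-W2}
Let $z$ be as in \textup{(i)} or \textup{(ii)} of Lemma~\ref{lem-cpt}, let $h$ be formed
from $z$, and let $\delta>0$. Then $\av{h^\sigma}_r=O(r^{-\delta})$ as $r=2^{-j}\to0$.
\end{prop}

\begin{proof}
In case (i) we may replace $z$ by $z+b\cdot x$, since this does not change $h$. Consider
first $u=\min\{z,k\}$ for large $k$. The constants below do not depend on $k$. Since
$|\nabla z|^{p-1}$ is locally integrable \cite[Theorem~7.46]{HKM}, we have
$\mu(3Q_0)\le C$. Therefore $\av m_r\le C$ and $m\le Cr^{-n}$, which gives
$\av{(rm)^{n/(n-1)}}_r\le C$.

Fix $\theta$ with $\theta^{-\delta}\ge2C_0$, and let $r$ run through the powers of
$\theta$. Lemma~\ref{lem-step} yields $\av{g^q}_{\theta r}\le C_0\av{g^q}_r+C$, and thus
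$\av{g^q}_r\le Cr^{-\delta}$. By the same lemma, H\"older's inequality and \eqref{eq-exp},
\[
 \av{h^\sigma}_{\theta r}\le C_0\av{h^\sigma}_r+C\av m_r^\sigma\av{g^q}_r^{1-\sigma}
 \le C_0\av{h^\sigma}_r+Cr^{-\delta}.
\]
Hence $\av{h^\sigma}_r\le Cr^{-\delta}$, and \eqref{eq-crude} extends this to all small
dyadic $r$. To remove the truncation, note that the affine minorants of $z$ on
$\overline{5Q}$ have a common upper bound $A$ on $Q$, as $z$ is finite on a dense set. So
$e_1(z,Q)\le e_1(u,Q)$ as soon as $k\ge A+e_1(z,Q)$.

In case (ii), \eqref{eq-LM} gives $e_1(z,Q)\le Cr^{-n}\|z-\ell_Q\|_{L^1(6Q)}$ for every
affine $\ell_Q$. By Jensen's inequality it suffices to choose $\ell_Q$ so that
\[
 \sum_Q\|z-\ell_Q\|_{L^1(6Q)}\le Cr^2\log(1/r),
\]
where we sum over the dyadic cubes of side $r$ in $Q_0$. This is possible for smooth
functions. It is also possible for the fundamental solution of $L_\nu$, uniformly in the
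pole: use Taylor polynomials on the cubes at distance at least $Cr$ from the pole, and
mean values on the others. The Riesz decomposition then gives the bound for $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ell} in case \textup{(b)}]
By Frostman's lemma, there are $\delta>0$ and a probability measure $\lambda$ on $K$ with
$\lambda(\overline Q)\le Cr^{s_p+2\delta}$ for all cubes $Q$ of side $r$. For an integer
$J\ge2$ and dyadic $Q\subset Q_0$, put
\[
 a(Q)=e_1(v,Q)+Jr^2\quad\text{and}\quad
 \Psi(Q)=r^{s_p+\delta}a(Q)^\sigma=r^{n+\delta}(a(Q)/r^2)^\sigma .
\]
We claim that $J$ can be chosen, independently of $v$, so that for each $Q$ there is
$j\in\{1,\ldots,J\}$ for which the dyadic subcubes $Q'$ of side $2^{-j}r$ satisfy
\begin{equation}\label{eq-Psi}
 \sum_{Q'}\Psi(Q')\le\Psi(Q).
\end{equation}

Otherwise, take for each $J$ a counterexample $v_J$, $Q_J$, with centre $x_J$ and side
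$r_J$. Choose an affine $\ell_J\le v_J$ on $\overline{5Q_J}$ with
$\inf_{Q_J}(v_J-\ell_J)\le a(Q_J)$. Then Lemma~\ref{lem-cpt} applies to
\[
 z_J(y)=(v_J-\ell_J)(x_J+r_Jy)/a(Q_J).
\]
Let $h_J$ be formed from $z_J$. Since $J\le a(Q_J)/r_J^2$, the left-hand side of
\eqref{eq-Psi} is at most $\theta^\delta\av{(h_J+1)^\sigma}_\theta\Psi(Q_J)$, where
$\theta=2^{-j}$. Thus $1+\av{h_J^\sigma}_\theta>\theta^{-\delta}$ for $1\le j\le J$. By
Lemma~\ref{lem-cpt}, the limit $z$ satisfies $1+\av{h^\sigma}_\theta\ge\theta^{-\delta}$
for all $j\ge1$. This contradicts Proposition~\ref{prop-W2}, used with $\frac12\delta$,
and proves the claim.

Since $\sum_{Q'}\lambda(\overline{Q'})\ge\lambda(\overline Q)$, we can use \eqref{eq-Psi}
to select cubes $Q_1\supset Q_2\supset\cdots$, starting with $Q_1=Q_0$, such that
$\lambda(\overline Q_k)>0$, the ratio $\Psi(Q_k)/\lambda(\overline Q_k)$ is nonincreasing,
and $2^{-J}r_k\le r_{k+1}\le\frac12r_k$. As $\Psi(Q_0)\le(1+J)^\sigma$, we obtain
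$\Psi(Q_k)\le Cr_k^{s_p+2\delta}$, that is,
\[
 a(Q_k)\le Cr_k^{\delta/\sigma}.
\]
Lemma~\ref{lem-chain}, with $\ell_1=0$ and $a_k=a(Q_k)$, now bounds $\min_Kv$
independently of $v$.
\end{proof}

\section{The thin tusk condition}\label{sect-tusk}

The substitution $U(y,s)=u(e^{-s/2}y,-e^{-s})$ turns $V_K$ into a cylinder over $K$. It
takes supersolutions of \eqref{eq-main} into supersolutions of
\begin{equation}\label{eq-OU}
 U_s=\DN U-\tfrac12y\cdot\nabla U,
\end{equation}
and conversely.

\begin{proof}[Proof of the regularity part of Theorem~\ref{thm-tusk}]
Fix a cube $Q_0\supset K\cup B_1$ and let $M$ be given by Theorem~\ref{thm-ell}. Let $r$ be
small and let $u$ be a majorant of $E$ in $Z_r$. For $s>s_1:=2\log(C/r)$, with $C$
depending only on $Q_0$, the function $U(\,\cdot\,,s)$ is defined in $6Q_0$ and equals $1$
on $K$. For $S>1$ and $s_0=s_1+2S$, set
\[
 v(y)=\min_{|s-s_0|\le S}\biggl(U(y,s)+\frac{2(s-s_0)^2}{S^2}\biggr),\qquad y\in6Q_0 .
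\]
Then $v$ is lower semicontinuous, $v=1$ on $K$ and $0\le v\le U(\,\cdot\,,s_0)\le1$. In
particular, the minimum is attained with $|s-s_0|<S$. If $\varphi$ touches $v$ from below,
then $\varphi(y)-2(s-s_0)^2/S^2$ touches $U$ from below at a minimizing $s$. Hence
\[
 \DN v\le\frac4S+\frac12y\cdot\nabla v\quad\text{in }6Q_0 .
\]
By \eqref{eq-chain}, the function $z=\log(1+Sv)$ satisfies
\[
 \DN z\le4+C|\nabla z|-(p-1)|\nabla z|^2\le A,
\]
where $A\ge1$ does not depend on $S$. Fix $S$ with $\log(1+S)>AM$. Then $z/A>M$ on $K$, so
Theorem~\ref{thm-ell} forces $\inf_{Q_0}z>A$. It follows that
$U(\,\cdot\,,s_0)\ge v\ge1/S$ in $Q_0$.

Thus $u\ge1/S$ on $B_\rho\times\{-2\rho^2\}$, where $2\rho^2=e^{-s_0}$. Here
$\rho=\theta r$, with a small $\theta$ independent of $r$ and $u$. By \eqref{eq-spread},
$\omega(r,\theta r)\le1-c_0/S$, and Corollary~\ref{cor-Holder} applies.
\end{proof}

For the converse statements we use the following notion.

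\begin{deff}
A nonempty compact set $K\subset\R^n$ is \emph{negligible} if there is a ball $B$ such
that, for every $\eta>0$, some $v\ge0$ satisfies $\DN v\le\eta$ in $\R^n$, $v\ge1$ on $K$
and $v=0$ outside $B$.
\end{deff}

\begin{lem}\label{lem-negl}
Let $K$ be negligible. Then $\xi_0$ is irregular for $Z_1\setm V_K$. If $K\subset B_R$, then
every point of $K\times(t_1,t_2)$ is an irregular boundary point of
$(B_R\setm K)\times(t_1,t_2)$.
\end{lem}

\begin{proof}
Applying \eqref{eq-WH} in a large cube, we see that $\inf_{B'}v\le C_{B'}\eta$ for every
ball $B'$. In particular, $K$ has empty interior.

Let $z=\log(1+v/\eta)$. Since $z=0$ outside $B$, \eqref{eq-chain} shows as above that
$\DN z-\frac12y\cdot\nabla z\le A$ in $\R^n$, with $A$ independent of $\eta$. So $z(y)+As$
is a supersolution of \eqref{eq-OU}. Given $0<\rho<1$, put
\[
 u(x,t)=\min\biggl\{1,\frac{z((-t)^{-1/2}x)-A\log(-t)}{\log(1+1/\eta)}\biggr\}
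 \quad\text{for }-1<t\le-\tfrac12\rho^2,
\]
and $u=1$ at later times. This is a majorant of $V_K$ in $Z_1$. As $\inf_{B_1}z\le C$, we
have $\inf_{Z_\rho}u\to0$ when $\eta\to0$. Hence $\omega(1,\rho)=1$ for all $\rho$, and
$\xi_0$ is irregular by Lemma~\ref{lem-reg}.

For the cylinder, translate the given point to $\xi_0$. For small $r$, the function
$\min\{1,v(x)+\eta(t+1)\}$ is a majorant of the complement in $Z_r$. Letting $\eta\to0$
gives $\omega(r,\rho)=1$ for all $\rho\le r$.
\end{proof}

\begin{lem}\label{lem-examples}
Every nonempty compact set $K$ with $C_p(K)=0$ is negligible. If $p<2$, then there is a
negligible set with $\dim K=s_p$.
\end{lem}

\begin{proof}
Let $K\subset B_R$ have zero capacity, and let $w$ be the $p$-capacitary potential in
$B_{2R}$ of a small compact neighbourhood of $K$. It is $p$-superharmonic, equals $1$ on
$K$ and is $p$-harmonic outside the neighbourhood. Its energy can be made arbitrarily
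small. Given $\eps>0$, we can therefore arrange that $w<\eps$ near $\bdy B_R$. Fix
$0\le\zeta\in C_0^\infty(B_{2R})$ with $\zeta=1$ near $\overline B_R$. Let $v=w+\eps$ in
$B_R$, $v=\min\{w+\eps,3\eps\zeta\}$ in $B_{2R}\setm B_R$ and $v=0$ elsewhere. Then
$\DN v\le C\eps$ in $\R^n$, so $K$ is negligible.

Now let $p<2$ and $d=(n+p-2)/(p-1)>2$. On radial functions, $\DN$ acts as
$(p-1)(\partial_r^2+(d-1)r^{-1}\partial_r)$. Let
\[
 \phi(r)=\frac2{d-2}(r^{2-d}-1)+r^2-1\quad\text{for }0<r<1,
\]
with $\phi(0)=\infty$ and $\phi(r)=0$ for $r\ge1$. Then $\phi\ge0$, and
$\DN\phi(|x|)=2d(p-1)$ for $0<|x|<1$. Since $\phi(1)=\phi'(1)=0$, the function is
$C^{1,1}$ across the unit sphere. So $\DN\phi(|x|)\le C$ in $\R^n$. For integers $N_j$, the
terms in
\[
 v_j(x)=\frac1{jN_j^2}\sum_{k\in\{0,\ldots,N_j\}^n}\phi(3|N_jx-k|)
\]
have disjoint supports, and hence $\DN v_j\le C/j$. Moreover, $v_j\ge1$ within distance
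$\sqrt n\,\rho_j$ of the points $k/N_j$, where $\rho_j=c(jN_j^d)^{-1/(d-2)}$ and
$c=c(n,p)>0$ is small. Let
\[
 K=K_1^n,\quad\text{where }
 K_1=\{x\in[0,1]:\dist(x,N_j^{-1}\Z)\le\rho_j\text{ for all }j\ge1\}.
\]
Then $v_j\ge1$ on $K$ for all $j$, so $K$ is negligible. If $N_j$ increases fast enough,
then the standard estimate for such Cantor sets, see
Falconer~\cite[Examples~4.6 and~4.7]{Fal}, gives
\[
 \dim K_1=\lim_{j\to\infty}\frac{\log N_j}{\log(1/\rho_j)}=\frac{d-2}d=\frac{s_p}n .
\]
Thus $\dim K\ge n\dim K_1=s_p$. Covering $K$ by $(N_j+1)^n$ closed cubes of side $2\rho_j$
gives the reverse inequality.
\end{proof}

Lemmas~\ref{lem-negl} and~\ref{lem-examples} complete the proof of Theorem~\ref{thm-tusk}.

\begin{proof}[Proof of Corollary~\ref{cor-cyl}]
Let $K\subset B_R$ be negligible with $\dim K=s_p$, and let $G=B_R\setm K$. Since
$s_p>n-p$, we have $C_p(K)>0$, see \cite[Chapter~2]{HKM}. The points of $\bdy G$ which are
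irregular for $p$-harmonic functions form a set of capacity zero, by the Kellogg property
\cite[Theorem~9.11]{HKM}. So some $x_0\in K\subset\bdy G$ is regular for $p$-harmonic
functions, and Lemma~\ref{lem-negl} gives the rest.
\end{proof}

\section{The failure of the Wiener criterion}\label{sect-Wiener}

\emph{In this section, $p\ne2$.} We construct sets which have almost no effect on their
own, but which can transport and enlarge a region where a supersolution is already large.
Such sets connect scales that are arbitrarily far apart.

For bounded uniformly continuous $g$ on $\R^n$, let $S_tg$ be the unique bounded solution of
\eqref{eq-main} with initial values $g$, see Giga--Goto--Ishii--Sato~\cite{GGIS} and
Giga~\cite[Chapters~2 and~3]{Giga}. The semigroup $S_t$ preserves order and does not
increase distances in the supremum norm. It commutes with translations and with
$g\mapsto ag+b$ for $a,b\in\R$, and $|S_tg-g|\le Ct\|D^2g\|_\infty$. If $g_j\to g$ locally
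uniformly, with a common bound and modulus of continuity, then $S_tg_j\to S_tg$ locally
uniformly, by stability and uniqueness.

Periodic will mean $\Z^n$-periodic, and $\int g$ denotes the integral over a period cell.
If $g$ is continuous and periodic, then \eqref{eq-Holder} and the maximum principle show
that $S_tg$ converges uniformly, as $t\to\infty$, to a constant $\EE(g)$. If $g$ depends on
only one coordinate, then $S_tg$ solves the linear equation $u_t=(p-1)\Delta u$, and so
$\EE(g)=\int g$.

\begin{lem}\label{lem-hom}
Let $G(x,y)$ be bounded and uniformly continuous on $\R^n\times\R^n$ and periodic in $y$. Put
$G_r(x)=G(x,x/r)$ and $\overline G(x)=\EE(G(x,\cdot\,))$. Then, for each $t>0$,
$S_tG_r\to S_t\overline G$ uniformly as $r\to0$.
\end{lem}

\begin{proof}
The translates of the functions $G(x,\cdot\,)$ form a relatively compact family in the
supremum norm. Given $\eta>0$, we can thus find $T$ such that
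$|S_T[G(x,\cdot\,)]-\overline G(x)|\le\eta$ for all $x$. By scaling,
\[
 S_{Tr^2}G_r(x)=S_T[\,y\mapsto G(x+ry,x/r+y)\,](0).
\]
For any sequences $x_j$ and $r_j\to0$, the functions $G(x_j+r_jy,x_j/r_j+y)$ and
$G(x_j,x_j/r_j+y)$ have a common locally uniform limit along a subsequence. Hence
$|S_{Tr^2}G_r-\overline G|\le2\eta$ in $\R^n$ for small $r$. It follows that
$|S_tG_r-S_{t-Tr^2}\overline G|\le2\eta$, and $S_{t-Tr^2}\overline G\to S_t\overline G$
uniformly.
\end{proof}

The next lemma is a parabolic version of the constructions in \cite{LMW} and \cite{Wolff}.

\begin{lem}\label{lem-Wolff}
For every $\theta>0$ there is a smooth periodic $\psi>0$ with $\int\psi=1$ and
$\EE(\psi)<\theta$.
\end{lem}

\begin{proof}
We first show that $\EE$ and $\int$ differ. If they agreed, then $\int S_tg=\int g$ for all
$t$ and all continuous periodic $g$. Let $g$ be the periodic extension of a smooth radial
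function $g_0(|x|)$, where $g_0'<0$ on $(0,\frac13)$ and $g_0=0$ on $[\frac13,\infty)$. The
quotients $(S_tg-g)/t$ are bounded. As $t\to0$, they tend to $a=\DN g(x_0)$ at points $x_0$
where $\nabla g\ne0$, and to $a=0$ at points outside $\supp g$. This follows by comparison,
near $x_0$ and for small $t$, with $g(x)+at\pm(\eps t+|x-x_0|^4)$. Since $\int\Delta g=0$,
dominated convergence gives
\[
 0=(p-2)\int_0^{1/3}g_0''(r)r^{n-1}\,dr=-(p-2)(n-1)\int_0^{1/3}g_0'(r)r^{n-2}\,dr,
\]
which is false.

Because $\EE(ag+b)=a\EE(g)+b$ for all real $a$ and $b$, and $\EE$ is continuous, there is
thus a smooth periodic $\psi_1>0$ with $\EE(\psi_1)<\int\psi_1=1$. Define
$\psi_{j+1}(x)=\psi_j(x)\psi_1(N_jx)$, where $N_j$ is an integer. As $N_j\to\infty$, we have
$\int\psi_{j+1}\to\int\psi_j$, while Lemma~\ref{lem-hom} gives
\[
 \EE(\psi_{j+1})=\EE(S_1\psi_{j+1})\to\EE(\psi_1)\EE(\psi_j).
\]
For suitable $N_j$ we therefore have $\EE(\psi_j)/\int\psi_j\to0$. Take
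$\psi=\psi_j/\int\psi_j$ with $j$ large.
\end{proof}

\begin{deff}
A compact set $F\subset\R^n\times(a,b)$ is \emph{$\eta$-faint in $(a,b)$} if it has a majorant
$u$ in $\R^{n+1}$ with $u=0$ for $t\le a$ and $u\le\eta$ for $t\ge b$.
\end{deff}

We record two properties of this notion.

\medskip
(F1) If $F_1$ is $\eta_1$-faint in $(a,b)$ and $F_2$ is $\eta_2$-faint in $(b,c)$, then
$F_1\cup F_2$ is $(\eta_1+\eta_2)$-faint in $(a,c)$. Indeed, with the corresponding majorants
$u_1$ and $u_2$, take $u_1$ for $t\le b$ and $\min\{1,\eta_1+u_2\}$ for $t>b$.

\medskip
(F2) If $g\ge0$ is bounded and uniformly continuous, and $g>1$ on a compact set $K$, then some
compact neighbourhood of $K\times\{t_0\}$ is $(\sup S_\tau g)$-faint in $(t_0-\tau,t_0+\tau)$.
Indeed, for small $\delta>0$, take $0$ for $t\le t_0-\delta$ and
$\min\{1,S_{t-t_0+\delta}g\}$ afterwards.

\begin{prop}\label{prop-transport}
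Let $O\subset\R^n$ be bounded and open. Let $\phi(x,s)$ be smooth on $\R^n\times[0,1]$, with
$0\le\phi\le\frac12$ and $|\phi_s|\le L|\nabla\phi|$, and assume that $\phi$ vanishes for $x$
outside a compact set $\Sigma\subset O$. Then for each $\eta>0$ there are $\tau\in(0,\eta)$ and
a compact set $D\subset O\times[0,\tau]$ such that
\begin{enumerate}
\item $D$ is $\eta$-faint in $(-\eta,\eta)$\textup{;}
\item if $u$ is a majorant of $D$ in $O\times(-\eta,\eta)$ and
$u(\,\cdot\,,0)\ge\phi(\,\cdot\,,0)$ in $O$, then
$u(\,\cdot\,,\tau)\ge\phi(\,\cdot\,,1)-\eta$ in $O$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\lambda=1+2\sup|\phi_s|$, and take $\psi$ from Lemma~\ref{lem-Wolff} with
$\theta=\eta/(8\lambda)$. For a unit vector $\nu$, let $w^\nu$ be the periodic solution of the
linear equation $w_t=L_\nu w$ with initial values $\psi$. It tends to $\int\psi=1$ as
$t\to\infty$, and its space derivatives are bounded, both uniformly in $\nu$. Fix $T$ so that
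\[
 S_{T/2}\psi\le\theta\quad\text{and}\quad w^\nu(\,\cdot\,,T)\ge\tfrac12\quad\text{for all }\nu .
\]
Fix also $\zeta\in C_0^\infty(O)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\Sigma$. For a large
integer $N$, put
\[
 h=\frac1N,\quad\eps=h^{2/3},\quad\tau_0=T\eps^2,\quad\tau=N\tau_0=Th^{1/3},\quad
 \chi(x)=\lambda h\zeta(x)\psi(x/\eps),
\]
and $\phi_i=\phi(\,\cdot\,,ih)$. Constants $C$ below are independent of $N$ and $i$. Note that
$\tau_0=o(h)$, and that $\tau<\eta$ and $\chi<\frac12$ for large $N$.

\medskip
\emph{Step 1.} We show that, for large $N$ and $0\le i<N$,
\begin{equation}\label{eq-gain}
 S_{\tau_0}(\phi_i+\chi)\ge\phi_{i+1}-\tfrac12\eta h\quad\text{in }\R^n .
\end{equation}
We always have $S_t(\phi_i+\chi)\ge\phi_i-Ct$. If $|\nabla\phi_i(x_0)|\le\eta/(4L)$, then
$\phi_{i+1}(x_0)\le\phi_i(x_0)+\frac14\eta h+Ch^2$, and \eqref{eq-gain} holds at $x_0$.

Otherwise, let $\nu$ be the direction of $\nabla\phi_i(x_0)$. In the ball
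$B=B(x_0,(\lambda h\sup\psi)^{1/2})$, consider
\[
 Y(x,t)=\phi_i(x)+\lambda h\,w^\nu(x/\eps,t/\eps^2)-|x-x_0|^2-\Lambda t .
\]
There $|\nabla Y-\nabla\phi_i(x_0)|\le C(h^{1/2}+h/\eps)\le Ch^{1/3}$. So $\nabla Y\ne0$, and
its direction is within $Ch^{1/3}$ of $\nu$. Since $h/\eps^2=h^{-1/3}$, we get
$Y_t-\DN Y\le C-\Lambda$. Hence $Y$ is a subsolution for a large $\Lambda$ independent of $N$.
On $\bdy B$ we have $Y\le\phi_i-\Lambda t\le S_t(\phi_i+\chi)$. Moreover, $\nabla\phi_i\ne0$ in
$B$, so $B\subset\Sigma$ and $Y(\,\cdot\,,0)\le\phi_i+\chi$ in $B$. By comparison,
\[
 S_{\tau_0}(\phi_i+\chi)(x_0)\ge Y(x_0,\tau_0)\ge\phi_i(x_0)+\tfrac12\lambda h-\Lambda\tau_0
 \ge\phi_{i+1}(x_0)-\Lambda\tau_0,
\]
which proves \eqref{eq-gain}.

\medskip
\emph{Step 2.} We replace $\chi$ by a set consisting of thin stripes. Write
$\|a\|=\dist(a,\Z)$ and, for $m,r>0$,
\begin{align*}
 K&=\{x\in\supp\zeta:\|x_1/r\|\le\chi(x)\},\\
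 G^-(x,y)&=\min\{1,m(\chi(x)-\|y_1\|)_+\},\\
 G^+(x,y)&=2\min\{1,(1+m(\chi(x)-\|y_1\|))_+\}.
\end{align*}
Then $G_r^-\le\mathbf 1_K$, and $G_r^+=2$ on $K$. Since $G^\pm$ depend on $y$ only through
$y_1$, the functions $\overline{G^\pm}$ are ordinary means. Thus
$\overline{G^-}\ge2\chi-2/m$ and $\overline{G^+}\le4\chi+4/m$. Choosing first $m$ large and then
$r$ small, we obtain from Lemma~\ref{lem-hom} that, for $0\le i<N$,
\begin{align}
 S_{\tau_0}(\phi_i+\tfrac12G_r^-)&\ge S_{\tau_0}(\phi_i+\chi)-h^2,\label{eq-lower}\\
 S_{\tau_0/2}G_r^+&\le4S_{\tau_0/2}\chi+h^2\le4\lambda h\theta+h^2\le\eta h .\label{eq-upper}
\end{align}
We define $D=K\times\{0,\tau_0,\ldots,(N-1)\tau_0\}$.

\medskip
\emph{Step 3.} By (F2) and \eqref{eq-upper}, the set $K\times\{i\tau_0\}$ is $\eta h$-faint in
$((i-\frac12)\tau_0,(i+\frac12)\tau_0)$. Now (F1) gives (a).

For (b), we prove by induction that $u(\,\cdot\,,i\tau_0)+i\eta h\ge\phi_i$ in $O$. Assume this
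for some $i<N$. Since $u=1$ on $D$ and $\phi_i\le\frac12$, we even have
\[
 u(\,\cdot\,,i\tau_0)+i\eta h\ge g:=\phi_i+\tfrac12G_r^-\quad\text{in }O.
\]
The function $g\le1$ vanishes outside $\supp\zeta$. It therefore lies below a fixed function in
$C_0^\infty(O)$, and so $S_tg\le Ct$ on $\bdy O$. As $u\ge0$, comparison in a cylinder over
$O$, followed by \eqref{eq-lower} and \eqref{eq-gain}, yields
\[
 u(\,\cdot\,,(i+1)\tau_0)+i\eta h\ge S_{\tau_0}g-C\tau_0
 \ge\phi_{i+1}-\tfrac12\eta h-h^2-C\tau_0\ge\phi_{i+1}-\eta h
\]
for large $N$. This completes the induction, and $i=N$ gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-noWiener}]
At stage $j$ we construct three compact sets in $\{t<0\}$. A small disc $F_j$ forces majorants
to be large near a point $z_j$. A set $W_j$ carries this information along a thin tube to the
origin, and a set $X_j$ spreads it over a ball $B_{\rho_j}$.

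\medskip
\emph{Choice of scales.} Let $\rho_0=1$ and assume that the stages $i<j$ are complete. Let
$\mathcal I_j$ be the finite set of indices $k$ such that $A_k$ meets $F_i\cup W_i\cup X_i$ for
some $i<j$. Choose $z_j\in\R^n$ with $0<|z_j|<\frac14\rho_{j-1}$ and $(z_j,0)\notin A_k$ for
$k\in\mathcal I_j$. Let $\mathcal I_j'$ consist of $\mathcal I_j$ and the finitely many $k$ for
which $A_k$ meets $\{|x|\ge\frac12|z_j|\}$. By the definition of shells, we can take
$0<\rho_j<\frac14|z_j|$ so small that
\begin{align}
 A_k\cap(\overline B(z_j,2\rho_j)\times[-3\rho_j^2,0])&=\varnothing
   &&\text{for }k\in\mathcal I_j,\label{eq-miss1}\\
 A_k\cap\{(x,t):|x|^2\le-t\text{ and }0<-t\le3\rho_j^2\}&=\varnothing
   &&\text{for }k\in\mathcal I_j'.\label{eq-miss2}
\end{align}
Put $t_j=-2\rho_j^2$ and $I_j=(-3\rho_j^2,-\rho_j^2)$. These intervals are pairwise disjoint.

\medskip
\emph{Construction of the sets.} Since $n\ge2$, the segment $[0,z_j]$ lies in a hyperplane. Let
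$g\ge0$ be a narrow bump function of the normal coordinate, equal to $2$ on the hyperplane. It
evolves by a one-dimensional heat equation, so we can arrange that
$S_{\rho_j^2}g\le2^{-j-1}$. By (F2), there is $b_j\in(0,\rho_j^2)$ such that
\begin{equation}\label{eq-tube}
 \overline U_j\times[t_j-b_j,t_j]\quad\text{is $2^{-j-1}$-faint in }I_j,
\end{equation}
where $U_j$ is the open $2b_j$-neighbourhood of $[0,z_j]$.

Let $\beta\in C_0^\infty(B_{5/4})$ satisfy $0\le\beta\le\frac12$ and $\beta=\frac12$ on $B_1$.
Set $\phi(x,s)=\beta((x-a(s))/\varrho(s))$, with smooth $a$ and $\varrho$ chosen as follows. On
$[0,\frac12]$, $\varrho=b_j$ and $a$ moves along the segment from $z_j$ to $0$. On
$[\frac12,1]$, $a=0$ and $\varrho$ increases to $\rho_j$. Then
\[
 \phi_s=-\Bigl(a'+\frac{\varrho'}{\varrho}(x-a)\Bigr)\cdot\nabla\phi .
\]
So Proposition~\ref{prop-transport} applies with $O=U_j\cup B_{\sqrt2\rho_j}$ and
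$\eta=\min\{\frac12b_j,2^{-j-1}\}$. Let $D_j$ be the resulting set, translated in time by
$t_j-\tau$. It is $2^{-j-1}$-faint in $I_j$. Define
\[
 F_j=\overline B(z_j,2b_j)\times\{t_j-\tau\},\quad
 W_j=D_j\cap(\overline U_j\times\R),\quad
 X_j=D_j\cap(\overline B_{\sqrt2\rho_j}\times\R),
\]
so that $D_j=W_j\cup X_j$. Finally, let $\Theta$, $\Theta'$ and $\Theta''$ be obtained from
$Z_1\setm\{\xi_0\}$ by removing, respectively,
\[
 \bigcup_j(F_j\cup W_j\cup X_j),\quad\bigcup_j(F_j\cup W_j)
 \quad\text{and}\quad\bigcup_j(W_j\cup X_j).
\]
These sets are open and have $\xi_0$ as a boundary point.

\medskip
\emph{Regularity for $\Theta$.} Let $u$ be a majorant of $\R^{n+1}\setm\Theta$ in
$Z_{\rho_{j-1}}$. As $u=1$ on $F_j$, we have $u(\,\cdot\,,t_j-\tau)\ge\phi(\,\cdot\,,0)$.
Proposition~\ref{prop-transport}\,(b) gives $u\ge\frac14$ on $B_{\rho_j}\times\{t_j\}$. By
\eqref{eq-spread}, $\omega(\rho_{j-1},\rho_j)\le1-\frac14c_0$ for all $j$. Thus $\xi_0$ is
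regular, by \eqref{eq-submult} and Lemma~\ref{lem-reg}.

\medskip
\emph{Irregularity for $\Theta'$ and $\Theta''$.} Both $F_j\cup W_j$ and $W_j\cup X_j=D_j$ are
$2^{-j-1}$-faint in $I_j$, the former by \eqref{eq-tube}. In either case, combine the first $j$
stages by (F1), and redefine the resulting function as $1$ for $t>-\rho_j^2$. This gives a
majorant of the complement in $Z_1$ whose value at $(0,-\rho_j^2)$ is at most $\frac12$. Hence
$\omega(1,\rho)\ge\frac12$ for all $\rho$, and $\xi_0$ is irregular by Lemma~\ref{lem-reg}.

\medskip
\emph{The shells.} No $A_k$ meets both some $F_i$ and some $X_j$. Indeed, if $i\le j$ and $A_k$
meets $F_i$, then $k\in\mathcal I_j'$, so $A_k$ misses $X_j$ by \eqref{eq-miss2}. If $i>j$ and
$A_k$ meets $X_j$, then $k\in\mathcal I_i$, so $A_k$ misses $F_i$ by \eqref{eq-miss1}. Therefore
$A_k\setm\Theta$ equals $A_k\setm\Theta'$ or $A_k\setm\Theta''$. For any $\Phi_k\ge0$ it follows
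that
\[
 \sum_k\Phi_k(A_k\setm\Theta)\le\sum_k\Phi_k(A_k\setm\Theta')+\sum_k\Phi_k(A_k\setm\Theta'').
\]
If divergence characterized regularity, the left-hand side would be infinite and the right-hand
side finite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} {\sc Armstrong, S. N., Silvestre, L.} and {\sc Smart, C. K.}, Partial regularity of
solutions of fully nonlinear, uniformly elliptic equations, {\it Comm. Pure Appl. Math.} {\bf 65}
(2012), 1169--1184.

\bibitem{AKM} {\sc Avelin, B., Kuusi, T.} and {\sc Mingione, G.}, Nonlinear Calder\'on--Zygmund
theory in the limiting case, {\it Arch. Ration. Mech. Anal.} {\bf 227} (2018), 663--714.

\bibitem{AP} {\sc Avelin, B.} and {\sc Parviainen, M.}, Wiener's criterion and resolutivity for
the $p$-parabolic equation, arXiv:2610.26466.

\bibitem{BG} {\sc Banerjee, A.} and {\sc Garofalo, N.}, On the Dirichlet boundary value problem
for the normalized $p$-Laplacian evolution, {\it Commun. Pure Appl. Anal.} {\bf 14} (2015), 1--21.

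\bibitem{BBGP} {\sc Bj\"orn, A., Bj\"orn, J., Gianazza, U.} and {\sc Parviainen, M.}, Boundary
regularity for degenerate and singular parabolic equations, {\it Calc. Var. Partial Differential
Equations} {\bf 52} (2015), 797--827.

\bibitem{BBP} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Parviainen, M.}, The tusk condition and
Petrovski\u\i\ criterion for the normalized $p$-parabolic equation, arXiv:1712.06807.

\bibitem{CC} {\sc Caffarelli, L. A.} and {\sc Cabr\'e, X.}, {\it Fully Nonlinear Elliptic
Equations}, Amer. Math. Soc., Providence, RI, 1995.

\bibitem{DM} {\sc Dal Maso, G.}, {\it An Introduction to $\Gamma$-Convergence}, Birkh\"auser,
Boston, 1993.

\bibitem{EK} {\sc Effros, E. G.} and {\sc Kazdan, J. L.}, On the Dirichlet problem for the heat
equation, {\it Indiana Univ. Math. J.} {\bf 20} (1970/71), 683--693.

\bibitem{EG} {\sc Evans, L. C.} and {\sc Gariepy, R. F.}, Wiener's criterion for the heat
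equation, {\it Arch. Ration. Mech. Anal.} {\bf 78} (1982), 293--314.

\bibitem{Fal} {\sc Falconer, K.}, {\it Fractal Geometry}, 2nd ed., Wiley, Chichester, 2003.

\bibitem{Giga} {\sc Giga, Y.}, {\it Surface Evolution Equations. A Level Set Approach},
Birkh\"auser, Basel, 2006.

\bibitem{GGIS} {\sc Giga, Y., Goto, S., Ishii, H.} and {\sc Sato, M.-H.}, Comparison principle and
convexity preserving properties for singular degenerate parabolic equations on unbounded domains,
{\it Indiana Univ. Math. J.} {\bf 40} (1991), 443--470.

\bibitem{HKM} {\sc Heinonen, J., Kilpel\"ainen, T.} and {\sc Martio, O.}, {\it Nonlinear Potential
Theory of Degenerate Elliptic Equations}, 2nd ed., Dover, Mineola, NY, 2006.

\bibitem{HHK} {\sc Hidalgo-Palencia, P., Hutcheson, C.} and {\sc Kasel, J.}, The parabolic
Dirichlet problem with continuous and H\"older boundary data, and rough coefficients,
arXiv:2510.04833.

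\bibitem{JJ} {\sc Julin, V.} and {\sc Juutinen, P.}, A new proof for the equivalence of weak and
viscosity solutions for the $p$-Laplace equation, {\it Comm. Partial Differential Equations}
{\bf 37} (2012), 934--946.

\bibitem{JLM} {\sc Juutinen, P., Lindqvist, P.} and {\sc Manfredi, J. J.}, On the equivalence of
viscosity solutions and weak solutions for a quasi-linear equation, {\it SIAM J. Math. Anal.}
{\bf 33} (2001), 699--717.

\bibitem{KL} {\sc Kilpel\"ainen, T.} and {\sc Lindqvist, P.}, On the Dirichlet boundary value
problem for a degenerate parabolic equation, {\it SIAM J. Math. Anal.} {\bf 27} (1996), 661--683.

\bibitem{Kur} {\sc Kurkinen, T.}, Boundary regularity for a general nonlinear parabolic equation
in non-divergence form, arXiv:2404.12848.

\bibitem{Landis} {\sc Landis, E. M.}, Necessary and sufficient conditions for the regularity of a
boundary point for the Dirichlet problem for the heat equation, {\it Dokl. Akad. Nauk SSSR}
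{\bf 185} (1969), 517--520.

\bibitem{LL} {\sc Lee, K.-A.} and {\sc Lee, S.-C.}, The Wiener criterion for fully nonlinear
elliptic equations, arXiv:2301.00960.

\bibitem{Lewis} {\sc Lewis, J. L.}, Uniformly fat sets, {\it Trans. Amer. Math. Soc.} {\bf 308}
(1988), 177--196.

\bibitem{Lieb} {\sc Lieberman, G. M.}, Intermediate Schauder theory for second order parabolic
equations. III. The tusk conditions, {\it Appl. Anal.} {\bf 33} (1989), 25--43.

\bibitem{LMW} {\sc Llorente, J. G., Manfredi, J. J.} and {\sc Wu, J.-M.}, $p$-harmonic measure is
not additive on null sets, {\it Ann. Sc. Norm. Super. Pisa Cl. Sci.} {\bf 4} (2005), 357--373.

\bibitem{MPR} {\sc Manfredi, J. J., Parviainen, M.} and {\sc Rossi, J. D.}, An asymptotic mean
value characterization for a class of nonlinear parabolic equations related to tug-of-war games,
{\it SIAM J. Math. Anal.} {\bf 42} (2010), 2058--2081.

\bibitem{MW} {\sc Manfredi, J. J.} and {\sc Weitsman, A.}, On the Fatou theorem for $p$-harmonic
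functions, {\it Comm. Partial Differential Equations} {\bf 13} (1988), 651--668.

\bibitem{MP} {\sc Mourgoglou, M.} and {\sc Puliatti, C.}, Blow-ups of caloric measure in time
varying domains and applications to two-phase problems, arXiv:2008.06968.

\bibitem{Ubo} {\sc Ubostad, N.}, On the normalized $p$-parabolic equation in arbitrary domains,
arXiv:1711.11369.

\bibitem{Wang} {\sc Wang, L.}, On the regularity theory of fully nonlinear parabolic equations: I,
{\it Comm. Pure Appl. Math.} {\bf 45} (1992), 27--76.

\bibitem{Wolff} {\sc Wolff, T. H.}, Gap series constructions for the $p$-Laplacian,
{\it J. Anal. Math.} {\bf 102} (2007), 371--394.

\end{thebibliography}

\end{document}
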